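\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\nT}{\mathbb{T}}
\newcommand{\wn}{\omega^{(n)}}
\newcommand{\tn}{\theta^{(n)}}
\newcommand{\un}{\mathbf{u}^{(n)}}
\newcommand{\vn}{\mathbf{v}^{(n)}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1: }\emph{#2}\par\nopagebreak\smallskip}

\begin{document}

\title[Boussinesq Equations with Horizontal Viscosity]{A Short Proof of Global Well-posedness for the 2D Non-diffusive Boussinesq System With Horizontal Viscosity}
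\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of A.~Larios, E.~Lunasin and E.~S.~Titi that the two-dimensional periodic Boussinesq system, with horizontal viscosity and no heat diffusion, is globally well-posed for bounded initial temperature and initial vorticity in $\sqrt L$. Uniqueness follows from one application of the linear Gr\"onwall inequality on the whole time interval. The reason is that the $N$-th Fej\'er mean of the velocity has Lipschitz constant of order $\sqrt{\log N}$, while the remainder is of order $N^{-1/2}$. Neither Yudovich's nonlinear argument nor Calder\'on--Zygmund theory is needed. The solutions, including those with $L^2$ or $L^p$ data, are built from linear equations and the Arzel\`a--Ascoli theorem. The proof also gives uniqueness among all weak solutions with bounded temperature, and an explicit stability estimate.
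\end{abstract}

\maketitle

\section{Introduction}\label{sec:Int}

On the torus $\nT^2=\mathbb{R}^2/\mathbb{Z}^2$ and a time interval $[0,T]$, the Boussinesq system with horizontal viscosity and without heat diffusion reads
\begin{subequations}\label{bouss}
\begin{align}
\label{bouss_mo}
\partial_t\bu+\sum_{j=1}^2\partial_j(u^j\bu)&=\nu\partial_1^2\bu-\nabla P+\theta\be_2,\qquad \nabla\cdot\bu=0,\\
\partial_t\theta+\nabla\cdot(\bu\theta)&=0,\\
\bu(0)=\bu_0,\qquad\theta(0)&=\theta_0.
\end{align}
\end{subequations}
Here $\bu=(u^1,u^2)$ is the velocity, $P$ the pressure, $\theta$ the temperature (or density), $\be_2=(0,1)$, and $\nu>0$. As in \cite{LLT10}, we call this problem $P^0_{\nu_x,0}$, and we write $\omega=\partial_1u^2-\partial_2u^1$ for the vorticity.

With the full viscous term $\nu\triangle\bu$, global regularity was proved by Chae \cite{Chae} and by Hou and Li \cite{HL}. The anisotropic problem was first treated, in the whole plane, by Danchin and Paicu \cite{DP}. They constructed global solutions for bounded $\theta_0$ and for $\omega_0$ in the space $\sqrt L$ defined by
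\begin{equation}\label{rootL}
\|f\|_{\sqrt L}:=\sup_{2\le p<\infty}\frac{\|f\|_{L^p}}{\sqrt{p-1}}<\infty .
\end{equation}
Using paradifferential calculus, they proved uniqueness when also $\theta_0\in H^s$ for some $s>1/2$. Larios, Lunasin and Titi \cite{LLT10,LLT13} removed this last hypothesis on the torus, by estimating $\triangle^{-1}\theta$ and adapting the method of Yudovich \cite{Yud}. For smoother data the velocity is Lipschitz \cite{PZ}. For the present data it need not be, since every shear flow $\bu=(U(x^2),0)$, $\theta=0$ is a steady solution.

The argument of \cite{LLT10,LLT13} is the most elementary one known to us, and our purpose is to simplify it. (We do not discuss the Voigt regularization, which is also studied in \cite{LLT10}.) The uniqueness proof in \cite{LLT10} has four components beyond the energy estimates:
\begin{enumerate}[(a)]
\item the Trudinger-type embedding $H^1\subset\sqrt L$, which controls $\nabla\bu$ in $\sqrt L$;
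\item Calder\'on--Zygmund theory and Morrey's embedding, which give $L^\infty$ bounds for the difference of two solutions;
\item a family of nonlinear differential inequalities with exponents tending to one;
\item a continuation argument over short time intervals.
\end{enumerate}
The existence proof there starts from the global regularity theory of the fully viscous and diffusive Boussinesq system.

The proof below uses none of these. When the differences of the vorticities and of the temperatures are both measured in $H^{-1}$, the only two delicate terms have the same form, namely $\int(\bu\cdot\nabla\phi)\triangle\phi\,d\bx$. We split $\bu$ into its $N$-th Fej\'er mean and a remainder, and integrate by parts \emph{only in the first piece}. For two solutions with the same data, Gr\"onwall's inequality then bounds the squared distance by
\[
K\,N^{-1/2}e^{K\sqrt{\log N}}
\]
on all of $[0,T]$, and we let $N\to\infty$. Any negative power of $N$ would do here, so a crude $L^4$ estimate of the remainder is enough. For existence, we freeze the transporting velocity on short time steps. The approximate equations are then linear, and a single sequence yields every regularity statement.

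The individual devices are not new. The $L^p$ estimate for $\omega$ and the use of $\triangle u^2=\partial_1\omega$ are due to Danchin and Paicu. They also observed that the low frequencies of $\nabla\bu$ grow like the square root of a logarithm, and used this within Littlewood--Paley theory \cite{DP}. Measuring the temperature in $H^{-1}$, and absorbing the buoyancy into the horizontal viscosity at that level, are the ideas of \cite{LLT10}. The logarithmic Fourier bound \eqref{F2} below goes back to Brezis and Gallouet \cite{BG}. Splitting into low and high frequencies is a familiar way to handle non-Lipschitz fields (see, e.g., \cite{Vishik,Zuazua}), and time-stepping is used for the Euler equations by Crippa and Stefani \cite{CS}. Our contribution is to show that, with the splitting placed as in Lemma~\ref{lem:key}, these tools suffice. Every estimate borrowed from \cite{DP,LLT10} is proved here.

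Section~\ref{sec:Pre} fixes notation and contains the key inequality. Existence and uniqueness are proved in Section~\ref{sec:aniso}. Three elementary bounds for Fej\'er means are verified in the appendix.

\section{Preliminaries}\label{sec:Pre}

As in \cite{LLT10}, all data and solutions have zero spatial mean. We write $\|\cdot\|_p$ for the norm of $L^p(\nT^2)$. For mean-zero $f$ and $s\in\mathbb R$, we set
\[
\|f\|_{H^s}^2=\sum_{\bk\in\mathbb Z^2\setminus\{0\}}|2\pi\bk|^{2s}|\hat f(\bk)|^2 ,
\]
and $\triangle^{-1}f$ denotes the mean-zero solution of $\triangle\phi=f$. The letter $C$ stands for absolute constants. The letter $K$ stands for constants that may depend on $\nu$, $T$ and norms of the data and solutions, but never on the parameters $n$ and $N$ below. Membership in $L^\infty([0,T],L^\infty)$ or $L^\infty([0,T],\sqrt L)$ means that the spatial norm is essentially bounded in time.

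Let $V$ be the space of mean-zero, divergence-free vector fields in $H^1$, and let $\nabla^\perp=(-\partial_2,\partial_1)$. A field $\bu\in V$ is recovered from its vorticity by $\bu=\nabla^\perp\triangle^{-1}\omega$. Parseval's identity gives
\begin{equation}\label{parseval}
\|\bu\|_2=\|\omega\|_{H^{-1}},\qquad \|\nabla\bu\|_2=\|\omega\|_2,\qquad \|u^2\|_{H^2}=\|\partial_1\omega\|_2 .
\end{equation}
We use the inequalities of Ladyzhenskaya and Poincar\'e (see, e.g., \cite{CF}): for mean-zero $f\in H^1$,
\begin{equation}\label{lady}
\|f\|_4\le C\|f\|_2^{1/2}\|\nabla f\|_2^{1/2}\le C\|\nabla f\|_2 .
\end{equation}
For $\bv\in V$, $f\in L^2$ and $\phi\in H^2$, H\"older's inequality and \eqref{lady} give
\begin{equation}\label{holder}
\Big|\int_{\nT^2} f\,\bv\cdot\nabla\phi\,d\bx\Big|\le C\|f\|_2\|\bv\|_4\|\triangle\phi\|_2,
\end{equation}
and hence
\begin{equation}\label{product}
\|\nabla\cdot(\bv f)\|_{H^{-2}}\le C\|\nabla\bv\|_2\|f\|_2 .
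\end{equation}

If $f\in C_w([0,T],L^2)$ has zero mean and $\partial_tf\in L^\infty([0,T],H^{-2})$, then $\|f\|_{H^{-1}}^2$ is absolutely continuous and
\begin{equation}\label{chain}
\frac12\frac{d}{dt}\|f\|_{H^{-1}}^2=-\langle\partial_tf,\triangle^{-1}f\rangle\quad\text{for a.e. }t.
\end{equation}
Indeed, the time-integrated identity holds for each Fourier mode. The modes can be summed by dominated convergence, because the sum of the absolute values of the integrands is at most $\|\partial_tf\|_{H^{-2}}\|f\|_2$.

The Fej\'er mean of $f$ is the trigonometric polynomial $S_Nf=F_N*f$, where
\[
F_N(\bx)=\prod_{j=1}^2\frac1N\Big(\frac{\sin \pi Nx^j}{\sin\pi x^j}\Big)^2,
\qquad
\hat F_N(\bk)=\prod_{j=1}^2\Big(1-\frac{|k_j|}{N}\Big)_+ .
\]
We have $0\le F_N\le N^2$ and $\int F_N\,d\bx=1$. Thus $S_N$ does not increase any $L^p$ norm, and $S_Nf\to f$ in $L^2$ for $f\in L^2$. For $N\ge3$ and mean-zero $f$, we check in the appendix that
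\begin{subequations}\label{fejer}
\begin{align}
\label{F1}\|S_Nf\|_\infty&\le C\sqrt{\log N}\,\|f\|_{\sqrt L},\\
\label{F2}\|S_Nf\|_\infty&\le C\sqrt{\log N}\,\|\nabla f\|_2,\\
\label{F3}\|f-S_Nf\|_4&\le CN^{-1/2}\|\nabla f\|_2 .
\end{align}
\end{subequations}

The uniqueness proof rests on the following estimate for the form
\[
b(\bu,\phi):=\int_{\nT^2}(\bu\cdot\nabla\phi)\,\triangle\phi\,d\bx .
\]

\begin{lemma}\label{lem:key}
Let $\bu\in V$ have vorticity $\omega\in\sqrt L$ with $\partial_1\omega\in L^2$. For every $\phi\in H^2$ and every integer $N\ge3$,
\[
|b(\bu,\phi)|\le C\sqrt{\log N}\,\big(\|\omega\|_{\sqrt L}+\|\partial_1\omega\|_2\big)\|\nabla\phi\|_2^2+CN^{-1/2}\|\omega\|_2\|\triangle\phi\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $\bv=S_N\bu$, which is smooth and divergence-free. By \eqref{holder} and \eqref{F3},
\[
|b(\bu-\bv,\phi)|\le CN^{-1/2}\|\omega\|_2\|\triangle\phi\|_2^2 .
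\]
Integrating by parts and using $\int\bv\cdot\nabla|\nabla\phi|^2\,d\bx=0$, we get
\[
|b(\bv,\phi)|=\Big|\sum_{i,j=1}^2\int_{\nT^2}\partial_jv^i\,\partial_i\phi\,\partial_j\phi\,d\bx\Big|\le C\|\nabla\bv\|_\infty\|\nabla\phi\|_2^2 .
\]
Since $\partial_1u^1=-\partial_2u^2$ and $\partial_2u^1=\partial_1u^2-\omega$, the bounds \eqref{F1}, \eqref{F2} and \eqref{parseval} give
\[
\|\nabla\bv\|_\infty\le C\big(\|S_N\omega\|_\infty+\|S_N\nabla u^2\|_\infty\big)\le C\sqrt{\log N}\,\big(\|\omega\|_{\sqrt L}+\|\partial_1\omega\|_2\big).\qedhere
\]
\end{proof}

\section{Global Well-posedness Results for Horizontal Viscosity \texorpdfstring{($P^0_{\nu_x,0}$)}{}}\label{sec:aniso}

The result to be proved is the following; it combines Theorems 4.4 and 4.5 of \cite{LLT10}.

\begin{theorem}[Larios, Lunasin and Titi, \cite{LLT10}]\label{thm:LLT}
Let $T>0$, $\bu_0\in V$ and $\theta_0\in L^2$.
\begin{enumerate}[(i)]
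\item System \eqref{bouss} has a solution with $\omega,\theta\in L^\infty([0,T],L^2)\cap C_w([0,T],L^2)$, $u^2\in L^2([0,T],H^2)$, $\partial_t\bu\in L^2([0,T],V')$ and $\partial_t\theta\in L^2([0,T],H^{-2})$.
\item If $\omega_0,\theta_0\in L^p$ with $2\le p<\infty$, then $\omega,\theta\in L^\infty([0,T],L^p)$.
\item If $\omega_0\in\sqrt L$ and $\theta_0\in L^\infty$, then $\omega\in L^\infty([0,T],\sqrt L)$, and $\theta$ is bounded and weak-$*$ continuous in time with values in $L^\infty$. There is only one solution with these properties, and it satisfies $\partial_t\theta\in L^\infty([0,T],H^{-1})$.
\end{enumerate}
\end{theorem}

We work with the vorticity. Our notion of solution asks for less than that of \cite{LLT10}, since it does not require $u^2\in L^2([0,T],H^2)$.

\begin{definition}[Weak Solutions]\label{def:weak}
Let $\omega_0,\theta_0\in L^2$. A \emph{weak solution} on $[0,T]$ is a pair of mean-zero functions $\omega,\theta\in L^\infty([0,T],L^2)\cap C_w([0,T],L^2)$, equal to $\omega_0,\theta_0$ at $t=0$, such that, with $\bu=\nabla^\perp\triangle^{-1}\omega$,
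\begin{subequations}\label{vort}
\begin{align}
\label{vort_w}\partial_t\omega+\nabla\cdot(\bu\omega)&=\nu\partial_1^2\omega+\partial_1\theta,\\
\label{vort_t}\partial_t\theta+\nabla\cdot(\bu\theta)&=0
\end{align}
\end{subequations}
in the sense of distributions on $\nT^2\times(0,T)$.
\end{definition}

\begin{remark}\label{rem:form}
For $\bu\in V$, the curl of $\sum_j\partial_j(u^j\bu)$ is $\nabla\cdot(\bu\omega)$; this is clear for smooth fields and follows in general by density. A mean-zero field on $\nT^2$ is a gradient exactly when its curl vanishes. Hence \eqref{vort_w} is equivalent to \eqref{bouss_mo}. Moreover, by \eqref{product}, every weak solution has $\partial_t\omega,\partial_t\theta\in L^\infty([0,T],H^{-2})$, and therefore $\partial_t\bu\in L^\infty([0,T],V')$.
\end{remark}

In view of this remark, Theorem~\ref{thm:LLT} is contained in the next two theorems.

\begin{theorem}[Global Existence and Regularity]\label{thm:exist}
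Let $T>0$ and $\omega_0,\theta_0\in L^2$. There is a weak solution with the following properties.
\begin{enumerate}
\item $\partial_1\omega\in L^2([0,T],L^2)$; equivalently, $u^2\in L^2([0,T],H^2)$.
\item If $\omega_0,\theta_0\in L^p$ with $2\le p<\infty$, then for all $t\in[0,T]$,
\begin{equation}\label{Lp}
\|\theta(t)\|_p\le\|\theta_0\|_p,\qquad
\|\omega(t)\|_p^2\le\|\omega_0\|_p^2+\frac{(p-1)t}{\nu}\|\theta_0\|_p^2 .
\end{equation}
\item If $\omega_0\in\sqrt L$ and $\theta_0\in L^\infty$, then for all $t\in[0,T]$,
\begin{equation}\label{Linf}
\|\theta(t)\|_\infty\le\|\theta_0\|_\infty,\qquad
\|\omega(t)\|_{\sqrt L}^2\le\|\omega_0\|_{\sqrt L}^2+\frac t\nu\|\theta_0\|_\infty^2 .
\end{equation}
Also, $\theta$ is weak-$*$ continuous into $L^\infty$, and $\partial_t\theta\in L^\infty([0,T],H^{-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We solve linear equations on short time steps, estimate their solutions, and pass to the limit.

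\step{1}{Generating approximate solutions.}
Let $h=T/n$, and start from $\wn(0)=S_n\omega_0$ and $\tn(0)=S_n\theta_0$. Suppose that $\wn$ and $\tn$ are known at time $jh$, where they are smooth and have zero mean. Write $\un=\nabla^\perp\triangle^{-1}\wn$, and on the interval from $jh$ to $(j+1)h$ solve
\begin{subequations}\label{approx}
\begin{align}
\label{approx_t}\partial_t\tn+\nabla\cdot(\vn\tn)&=0,\qquad\text{where }\vn:=\un(jh),\\
\label{approx_w}\partial_t\wn+\nabla\cdot(\vn\wn)&=\nu\partial_1^2\wn+h\partial_2^2\wn+\partial_1\tn .
\end{align}
\end{subequations}
On this interval $\vn$ is a given smooth, divergence-free, time-independent field. The first equation is solved by characteristics. The second is then a linear, uniformly parabolic equation on the torus with smooth coefficients, source and initial value, so it has a solution that is smooth on the closed interval (see, e.g., \cite[Section 7.1]{Evans}). Both equations preserve the mean. After $n$ steps we have functions on $[0,T]$ that are smooth in space, and continuous and piecewise smooth in time.

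\step{2}{A priori estimates.}
The flow of $\vn$ preserves area, so $\|\tn(t)\|_p\le\|\theta_0\|_p$ for $2\le p\le\infty$. Let $2\le p<\infty$ be such that $\omega_0,\theta_0\in L^p$. Write $w=\wn$ and multiply \eqref{approx_w} by $|w|^{p-2}w$. The transport term integrates to zero, and the term with $h$ has a favorable sign. Thus
\[
\frac1p\frac d{dt}\|w\|_p^p+\nu(p-1)\int_{\nT^2}|w|^{p-2}|\partial_1w|^2\,d\bx
\le-(p-1)\int_{\nT^2}\tn|w|^{p-2}\partial_1w\,d\bx .
\]
By the inequalities of Young and H\"older,
\[
\frac1p\frac d{dt}\|w\|_p^p+\frac{\nu(p-1)}2\int_{\nT^2}|w|^{p-2}|\partial_1w|^2\,d\bx
\le\frac{p-1}{2\nu}\|\theta_0\|_p^2\|w\|_p^{p-2}.
\]
Hence $\frac d{dt}\|w\|_p^2\le\frac{p-1}\nu\|\theta_0\|_p^2$ whenever $\|w\|_p\ne0$, and so $(\wn,\tn)$ satisfies \eqref{Lp}. The case $p=2$ also gives
\begin{equation}\label{diss}
\nu\int_0^T\|\partial_1\wn\|_2^2\,dt\le\|\omega_0\|_2^2+\frac T\nu\|\theta_0\|_2^2 .
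\end{equation}

\step{3}{Passing to the limit.}
By Step 2, $\wn$, $\tn$ and $\nabla\vn$ are bounded in $L^\infty([0,T],L^2)$. By \eqref{approx} and \eqref{product}, $\partial_t\wn$ and $\partial_t\tn$ are bounded in $L^\infty([0,T],H^{-2})$. Since $\|f\|_{H^{-1}}^2\le\|f\|_2\|f\|_{H^{-2}}$, it follows that
\begin{equation}\label{equi}
\|\wn(t)-\wn(s)\|_{H^{-1}}+\|\tn(t)-\tn(s)\|_{H^{-1}}\le K|t-s|^{1/2}.
\end{equation}
The embedding $L^2\subset H^{-1}$ is compact. By the Arzel\`a--Ascoli theorem, a subsequence of $(\wn,\tn)$ converges in $C([0,T],H^{-1})$ to a pair $(\omega,\theta)$, which takes the initial value $(\omega_0,\theta_0)$. Being bounded, the subsequence also converges weakly in $L^2(\nT^2\times(0,T))$.

By \eqref{parseval} and \eqref{equi}, we have $\un\to\bu$ in $C([0,T],L^2)$ and $\|\vn-\un\|_2\le Kh^{1/2}$. So $\vn\to\bu$ strongly in $L^2(\nT^2\times(0,T))$. Therefore $\vn\wn\to\bu\omega$ and $\vn\tn\to\bu\theta$ in distributions. As $h\partial_2^2\wn\to0$ in distributions, the limit satisfies \eqref{vort}.

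\step{4}{Regularity of the limit.}
By weak lower semicontinuity of norms, \eqref{diss} holds for the limit, and so does \eqref{Lp} at every $t$. The functions $\omega$ and $\theta$ are bounded in $L^2$ and continuous in $H^{-1}$, hence weakly continuous in $L^2$. This proves that $(\omega,\theta)$ is a weak solution satisfying (1) and (2).

Under the hypotheses of (3), we obtain \eqref{Linf} by letting $p\to\infty$ in the first bound of \eqref{Lp}, and by dividing the second by $p-1$ and using $\|\theta_0\|_p\le\|\theta_0\|_\infty$. Weak-$*$ continuity of $\theta$ follows because $L^2$ is dense in $L^1$. Finally, \eqref{vort_t} gives $\|\partial_t\theta\|_{H^{-1}}\le\|\bu\|_2\|\theta_0\|_\infty$.
\end{proof}

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $T>0$, $\omega_0\in\sqrt L$ and $\theta_0\in L^\infty$. Then there is exactly one weak solution with $\theta\in L^\infty([0,T],L^\infty)$.
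\end{theorem}

\begin{proof}
Let $(\omega,\theta)$ be the solution given by Theorem~\ref{thm:exist}, and let $(\omega_*,\theta_*)$ be any weak solution with bounded $\theta_*$. Define
\[
\psi=\triangle^{-1}(\omega-\omega_*),\qquad \xi=\triangle^{-1}(\theta-\theta_*),\qquad X=\|\nabla\psi\|_2^2+\|\nabla\xi\|_2^2 .
\]
Then $\triangle\psi$ and $\triangle\xi$ are bounded in $L^2$ on $[0,T]$, and $\bu-\bu_*=\nabla^\perp\psi$. Subtracting the equations, we have in $L^\infty([0,T],H^{-2})$
\begin{align*}
\partial_t\triangle\psi+\nabla\cdot(\bu\triangle\psi+\omega_*\nabla^\perp\psi)&=\nu\partial_1^2\triangle\psi+\partial_1\triangle\xi,\\
\partial_t\triangle\xi+\nabla\cdot(\bu\triangle\xi+\theta_*\nabla^\perp\psi)&=0 .
\end{align*}
Pair these equations with $-\psi$ and $-\xi$, respectively. By \eqref{chain}, and since $\nabla^\perp\psi\cdot\nabla\psi=0$,
\begin{align*}
\frac12\frac d{dt}\|\nabla\psi\|_2^2&=-b(\bu,\psi)-\nu\|\nabla\partial_1\psi\|_2^2-\int_{\nT^2}\nabla\xi\cdot\nabla\partial_1\psi\,d\bx,\\
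\frac12\frac d{dt}\|\nabla\xi\|_2^2&=-b(\bu,\xi)-\int_{\nT^2}\theta_*\nabla^\perp\psi\cdot\nabla\xi\,d\bx .
\end{align*}
By Young's inequality, the last two terms in the first line add up to at most $\frac1{4\nu}\|\nabla\xi\|_2^2$. Therefore
\[
\frac{dX}{dt}\le\Big(\frac1{2\nu}+\|\theta_*\|_\infty\Big)X+2|b(\bu,\psi)|+2|b(\bu,\xi)| .
\]
Lemma~\ref{lem:key} and \eqref{Linf} now give, for every $N\ge3$ and a.e.\ $t$,
\[
\frac{dX}{dt}\le K\sqrt{\log N}\,\big(1+\|\partial_1\omega\|_2\big)X+KN^{-1/2}.
\]
Since $\|\partial_1\omega\|_2$ is integrable on $[0,T]$, Gr\"onwall's inequality yields
\begin{equation}\label{final}
X(t)\le K\big(X(0)+N^{-1/2}\big)e^{K\sqrt{\log N}}\qquad\text{for all }t\in[0,T].
\end{equation}
If the two solutions have the same data, then $X(0)=0$. The right-hand side then tends to zero as $N\to\infty$, and so $X\equiv0$.
\end{proof}

\begin{remark}
Inequality \eqref{final} was derived without assuming that the data agree. If $X(0)=\delta\in(0,\frac12]$, the choice $N=\lceil\delta^{-2}\rceil$ gives the stability estimate
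\[
\|\bu(t)-\bu_*(t)\|_2^2+\|\theta(t)-\theta_*(t)\|_{H^{-1}}^2\le K\delta\,e^{K\sqrt{\log(1/\delta)}},\qquad t\in[0,T].
\]
\end{remark}

\section{Appendix}\label{sec:app}

We verify \eqref{fejer}. Let $N\ge3$ and let $f$ have zero mean.

Since $F_N$ is a probability density bounded by $N^2$, Jensen's inequality gives $|S_Nf|^p\le F_N*|f|^p\le N^2\|f\|_p^p$. Choosing $p=2\log N\ge2$, we obtain \eqref{F1}:
\[
\|S_Nf\|_\infty\le e\,\|f\|_p\le e\sqrt{2\log N}\,\|f\|_{\sqrt L}.
\]

Next, write $|\bk|_\infty=\max\{|k_1|,|k_2|\}$. We have $0\le\hat F_N\le1$, and $\hat F_N(\bk)=0$ for $|\bk|_\infty\ge N$. There are $8m$ lattice points with $|\bk|_\infty=m\ge1$. The Cauchy--Schwarz inequality therefore gives \eqref{F2}:
\[
\|S_Nf\|_\infty\le\sum_{0<|\bk|_\infty<N}|\hat f(\bk)|\le\|\nabla f\|_2\Big(\sum_{m=1}^{N-1}\frac{8m}{(2\pi m)^2}\Big)^{1/2}\le C\sqrt{\log N}\,\|\nabla f\|_2 .
\]

Finally, $0\le1-\hat F_N(\bk)\le\min\{1,(|k_1|+|k_2|)/N\}$. By Parseval's identity,
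\[
\|f-S_Nf\|_2\le CN^{-1}\|\nabla f\|_2,\qquad\|\nabla(f-S_Nf)\|_2\le\|\nabla f\|_2,
\]
and \eqref{F3} follows from \eqref{lady}.

\end{document}
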